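\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ok}{\mathcal{O}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\Sing}{\mathfrak{S}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\NFQ}{\Nm_{F/\Q}}
\newcommand{\dual}[1]{#1^{\#}}

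\begin{document}

\title[A short proof of the explicit Tartakowsky theorem]
{A short proof of the explicit Tartakowsky theorem over totally real number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kala, Man, Visser, and Yatsyna recently gave an explicit norm bound beyond which a positive definite
integral lattice of rank at least five over a totally real field satisfies the local--global
principle. We give a short, self-contained proof of their theorem by Poisson summation. It also
replaces their exponential bound by a fixed power of the volume of the lattice and of the
discriminant of the field. Consequently, their bounds for universality criterion sets over real
quadratic fields become polynomial.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A quadratic form can take a given integer value only if it does so modulo every prime power. For a
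positive definite integral form in five or more variables, this necessary condition is also
sufficient with finitely many positive exceptions, as Tartakowsky \cite{T} showed in 1929. The size
of the largest exception was later studied by Watson \cite{W}, Hsia--Icaza \cite{HI}, and
Browning--Dietmann \cite{BD}.

Over totally real fields, the qualitative statement is contained in the work of
Hsia--Kitaoka--Kneser \cite{HKK}. Hsia--Icaza \cite[\S6]{HI} made it explicit when $2$ is
unramified, and Kala--Man--Visser--Yatsyna \cite{KMVY} recently treated all totally real fields.
The proof in \cite{KMVY} is arithmetic. It combines a study of odd and dyadic local lattices with
spinor genera, strong approximation, Kneser neighbors, and a count of isometry classes. In this
paper we give a proof that needs none of these tools and leads to a much smaller bound.

\subsection{A polynomial Tartakowsky bound}

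Fix a totally real field $F$, and denote its degree by $l$, its discriminant by $d_F$, and its ring
of integers by $\Ok$. The volume ideal of a quadratic $\Ok$-lattice $M$ is written $\vv M$, and its
completion at a prime $\PP$ is written $M_\PP$ (see \S\ref{sec:notation}).

\begin{theorem}\label{thm:main}
Suppose that $M$ is a positive definite integral $\Ok$-lattice of rank $m\ge5$ whose volume ideal
has norm $D$. Then $M$ represents every totally positive $A\in\Ok$ that is represented by all the
completions $M_\PP$ and satisfies
\[
\NFQ(A)\ >\ \bigl(m^{l}d_FD\bigr)^{200}.
\]
\end{theorem}

We have chosen the exponent $200$ to keep the estimates short. Some power of $D$ is needed already
over $\Q$, by an example of Watson (see \cite[\S1.2]{BD}). The theorem of
Kala--Man--Visser--Yatsyna is an immediate consequence.

\begin{corollary}[{\cite[Theorem 1.1]{KMVY}}]\label{cor:KMVY}
Let $\rho_5:=10$, and let $\rho_m:=m(m-2)/(m-3)$ for $m\ge6$. Theorem \textup{\ref{thm:main}}
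remains true if the inequality for $\NFQ(A)$ is replaced by
\[
\NFQ(A)\ >\ \exp\Bigl(\bigl(2lm\,d_F\bigr)^{\,l^{2}m^{2}+4lm^{2}}\,D^{\rho_m}
\bigl(\log(4D)\bigr)^{2lm+m-1}\Bigr).
\]
\end{corollary}

In \cite{KMVY} this result is reached through a threshold \cite[Theorem 7.9]{KMVY} that depends on
an auxiliary integer $r$ attached to genera of rank $m-1$, and that becomes explicit once $r$ is
bounded by a class number. No such integer arises in our argument, and we neither use nor reprove
the $r$-dependent statement.

\subsection{Universality criterion sets}

Let $\Ok^{+}$ consist of the totally positive elements of $\Ok$. A subset of $\Ok^{+}$ is a
\emph{universality criterion set} for a family of positive definite lattices if each lattice of the
family that represents this subset represents all of $\Ok^{+}$. The reduction carried out in
\cite[\S10]{KMVY} accepts any bound in Tartakowsky's theorem as its input, and ours gives the
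following.

\begin{corollary}\label{cor:crit}
Suppose that $l=2$.
\begin{enumerate}
\item For $d_F\ge1641$, the elements of $\Ok^{+}$ of norm at most $d_F^{1300}$ form a universality
criterion set for integral lattices.
\item For $d_F\ge25\,761$, the elements of $\Ok^{+}$ of norm at most $d_F^{1500}$ form a
universality criterion set for lattices whose quadratic form takes values in $\Ok$.
\end{enumerate}
\end{corollary}

The corresponding bounds in \cite[Theorem 1.3]{KMVY} are $\exp\bigl((24d_F)^{476}\bigr)$ and
$\exp\bigl((24d_F)^{486}\bigr)$. Corollary \ref{cor:crit} is the only statement of this paper whose
proof relies on \cite{KMVY}.

\subsection{The proof of Theorem \ref{thm:main}}

The number of representations of $A$ is a Fourier coefficient of the theta series of $M$. Near a
point $\gamma\in F$, Poisson summation approximates this series by an elementary function
$E_\gamma$. Every point is near some $\gamma$ and far from all the others (\S\ref{sec:theta}), so
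the theta series is close to $\sum_\gamma E_\gamma$ in the mean. The corresponding Fourier
coefficient of this sum is an explicit multiple of the singular series (\S\ref{sec:main}), which we
will bound from below in \S\ref{sec:local}.

The ingredients are classical. The comparison with $\sum_\gamma E_\gamma$ is Hardy's singular series
method \cite{Har}, and the analytic approach over totally real fields goes back to Siegel
\cite{Si1} and Kloosterman \cite{Kl}. A modern treatment over $\Q$ with Gaussian weights is
\cite{Ni}. Our measure of nearness is a variant of Siegel's distance to a cusp, and
Lemma \ref{lem:cusps} adapts his two basic facts about it \cite[Ch. III]{Si2}. Hensel's lemma is the
usual source of lower bounds for singular series, and over $\Q$ much finer bounds than ours are
known \cite[Proposition 2]{BD}.

What we add is an arrangement of these ideas that is uniform in $F$, $M$, and $A$. The Gaussian is
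adapted to the conjugates of $A$, and no basis of $M$ is chosen, so units, ideal classes, and
reduction theory play no role. Odd and dyadic primes are treated together. Besides basic algebraic
number theory and Fourier analysis, we use only Minkowski's convex body theorem and the fact that
a quadratic space of dimension at least five over a nonarchimedean completion of $F$ is isotropic
\cite[63:19]{OM}.

\section{Preliminaries}\label{sec:notation}

\subsection{Number fields}
We regard $F$ as a subring of $\R^{l}\subset\CC^{l}$ by means of its real embeddings. Operations
in $\CC^{l}$ are coordinatewise, and for $\alpha=(\alpha_1,\dots,\alpha_l)\in\CC^{l}$ we put
\[
\Tr\alpha:=\sum_j\alpha_j,\qquad\Nm\alpha:=\prod_j|\alpha_j|,\qquad
\psi(\alpha):=\exp(2\pi i\Tr\alpha).
\]
The absolute norm of a fractional ideal $\bb$ is $\Nm\bb$, and $\Nm\alpha\ge\Nm\bb$ for every
nonzero $\alpha\in\bb$.

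Let $\dd$ be the different, so that $\Nm\dd=d_F$. The lattices $\Ok$ and $\dd^{-1}$ in $\R^{l}$ are
dual to each other, with covolumes $d_F^{1/2}$ and $d_F^{-1/2}$. Thus $\psi$ is trivial on a
fractional ideal exactly when this ideal lies in $\dd^{-1}$. For a nonzero ideal $\nn\subset\Ok$,
the $\Nm\nn$ characters of $\Ok/\nn$ are the maps $a\mapsto\psi(\gamma a)$ with
$\gamma\in(\nn\dd)^{-1}/\dd^{-1}$.

The \emph{denominator} of $\gamma\in F$ is the ideal
$\aaa_\gamma:=\{b\in\Ok\mid b\gamma\in\dd^{-1}\}$. It divides $\nn$ if and only if
$\gamma\in(\nn\dd)^{-1}$, so exactly $\Nm\nn$ classes in $F/\dd^{-1}$ have a denominator dividing
$\nn$. Comparing Euler products gives $\zeta_F(t)\le\zeta(t)^{l}\le(t/(t-1))^{l}$ for $t>1$. Hence
\begin{equation}\label{eq:zeta}
\sum_{\gamma\in F/\dd^{-1}}(\Nm\aaa_\gamma)^{-9/4}\le\zeta_F(5/4)\le5^{l}.
\end{equation}

\subsection{Lattices}
An $\Ok$-lattice $M$ is a finitely generated $\Ok$-module spanning an $F$-vector space $FM$ with a
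symmetric bilinear form $B$, and $Q(x):=B(x,x)$. It is \emph{integral} if $B(M,M)\subset\Ok$, and
\emph{positive definite} if $Q$ is totally positive on $M\smallsetminus\{0\}$. At each prime $\PP$,
the ideal $\vv M$ is generated by the determinant of a Gram matrix of the free $\Ok_\PP$-module
$M_\PP$.

Until the end of \S\ref{sec:main}, $M$ and $A$ satisfy the hypotheses of Theorem \ref{thm:main}.
The dual lattice $\dual M:=\{x\in FM\mid B(x,M)\subset\Ok\}$ is obtained locally from $M$ by
applying the inverse of the Gram matrix, and therefore
\begin{equation}\label{eq:dual}
(\dual M:M)=D,\qquad\vv M\cdot\dual M\subset M .
\end{equation}
We will use the abbreviations
\[
s:=m/2\ge5/2,\qquad X:=\Nm A,\qquad Z:=m^{l}d_FD,\qquad C:=(2^{lm}D)^{1/2}.
\]
Thus $X>Z^{200}$ and $2C\le(4^{l}D)^{s}\le Z^{s}$.

\section{A lower bound for the singular series}\label{sec:local}

In this section we will estimate the Gauss sums of $M$ and then its local densities. For
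$\gamma\in F$, the dual of $\aaa_\gamma M$ with respect to $\Tr B$ is
$\Lambda_\gamma:=(\aaa_\gamma\dd)^{-1}\dual M$. For $\xi\in\Lambda_\gamma$ put
\[
G(\gamma,\xi):=(\Nm\aaa_\gamma)^{-m}\sum_{x\in M/\aaa_\gamma M}\psi\bigl(\gamma Q(x)+B(x,\xi)\bigr),
\qquad G(\gamma):=G(\gamma,0).
\]
As $M$ is integral, the summands depend only on $x$ modulo $\aaa_\gamma M$ and on $\gamma$ modulo
$\dd^{-1}$.

\begin{lemma}\label{lem:gauss}
We have $|G(\gamma,\xi)|\le C(\Nm\aaa_\gamma)^{-s}$. The factor $C$ can be omitted if $\aaa_\gamma$
is coprime to $2\vv M$.
\end{lemma}

\begin{proof}
Write $\aaa:=\aaa_\gamma$. Expanding the square, we get
\[
|G(\gamma,\xi)|^{2}=(\Nm\aaa)^{-2m}\sum_{h\in M/\aaa M}\psi\bigl(\gamma Q(h)+B(h,\xi)\bigr)
\sum_{x\in M/\aaa M}\psi\bigl(2\gamma B(h,x)\bigr).
\]
The inner sum vanishes unless $2B(h,M)\subset\aaa$, i.e., unless $h$ lies in
$R:=(M\cap\frac12\aaa\dual M)/\aaa M$. So $|G(\gamma,\xi)|^{2}\le(\Nm\aaa)^{-m}\,\#R$. By
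\eqref{eq:dual}, we have $\#R\le(\frac12\aaa\dual M:\aaa M)=C^{2}$, and $R$ is annihilated by
$2\vv M$. It is also annihilated by $\aaa$, so $R=0$ if these two ideals are coprime.
\end{proof}

By Lemma \ref{lem:gauss} and \eqref{eq:zeta}, the \emph{singular series}
\[
\Sing:=\sum_{\gamma\in F/\dd^{-1}}G(\gamma)\psi(-\gamma A)
\]
converges absolutely. For a nonzero ideal $\nn\subset\Ok$, let $\sigma(\nn)$ be the sum of its terms
with $\aaa_\gamma\mid\nn$. In these terms $G(\gamma)$ is the mean of $\psi(\gamma Q(x))$ over
$M/\nn M$, so the orthogonality of the characters of $\Ok/\nn$ gives
\begin{equation}\label{eq:sigma}
\sigma(\nn)=(\Nm\nn)^{1-m}\,\#\{x\in M/\nn M\mid Q(x)-A\in\nn\}.
\end{equation}
In particular, $\sigma$ is multiplicative by the Chinese remainder theorem.

\begin{lemma}\label{lem:density}
Let $\PP$ be a prime, let $k\ge0$, and put $q:=\Nm\PP$ and $u:=\ord_\PP(2\vv M)$.
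\begin{enumerate}
\item If $u=0$, then $\sigma(\PP^{k})\ge1-q^{-3/2}$.
\item If $u\ge1$, then $\sigma(\PP^{k})\ge q^{-3mu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $j\ge1$ there are $q^{j}-q^{j-1}$ classes $\gamma$ with denominator $\PP^{j}$. By
Lemma \ref{lem:gauss},
\[
|\sigma(\PP^{k})-1|\le\sum_{j\ge1}(q^{j}-q^{j-1})q^{-5j/2}
=q^{-3/2}\,\frac{1-q^{-1}}{1-q^{-3/2}}\le q^{-3/2}.
\]

(2) Let $\varpi$ be a uniformizer at $\PP$. We first find $x_0\in M_\PP$ and an integer $t$ with
\begin{equation}\label{eq:x0}
2B(x_0,M_\PP)=\PP^{t},\qquad Q(x_0)-A\in\PP^{2t+1},\qquad0\le t\le2u .
\end{equation}
Every $y\in M_\PP\smallsetminus\PP M_\PP$ satisfies $2B(y,M_\PP)\supset\PP^{u}$, since otherwise
$y\in\PP\cdot\vv M\cdot\dual M_\PP\subset\PP M_\PP$ by \eqref{eq:dual}. If $\ord_\PP A\le2u$, take
any $x_0\in M_\PP$ with $Q(x_0)=A$. Then $x_0=\varpi^{j}y$ with $y$ as above and $j\le u$, and so
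$t\le2u$. If $\ord_\PP A>2u$, take $x_0\in M_\PP\smallsetminus\PP M_\PP$ with $Q(x_0)=0$, which exists
because $m\ge5$. Then $t\le u$, and \eqref{eq:x0} holds again.

Now define $\varphi\colon M_\PP\to\Ok_\PP$ by
\[
\varphi(y):=\frac{Q(x_0+\varpi^{t+1}y)-A}{\varpi^{2t+1}}
=\varphi(0)+2\varpi^{-t}B(x_0,y)+\varpi Q(y),
\]
and choose $v\in M_\PP$ with $2B(x_0,v)=\varpi^{t}$. For $y\in M_\PP$ and $a,a'\in\Ok_\PP$ we have
\[
\varphi(y+av)-\varphi(y+a'v)\in(a-a')(1+\PP).
\]
Hence, for each $y$, the map $a\mapsto\varphi(y+av)$ permutes $\Ok_\PP/\PP^{k}$. So $M_\PP$ is the
disjoint union of $q^{k}$ translates of the set $Y:=\varphi^{-1}(\PP^{k})$, and $Y$ has measure
$q^{-k}$ for the Haar probability measure on $M_\PP$. The set $x_0+\varpi^{t+1}Y$ then has measure
$q^{-(t+1)m-k}$, and its elements $x$ satisfy $Q(x)-A\in\PP^{k}$. By \eqref{eq:sigma}, the measure of
the set of all such $x$ is $q^{-k}\sigma(\PP^{k})$. Therefore
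$\sigma(\PP^{k})\ge q^{-(t+1)m}\ge q^{-3mu}$.
\end{proof}

\begin{proposition}\label{prop:singular}
The number $\Sing$ is real, and $\Sing\ge3^{-l}(2^{l}D)^{-6s}$.
\end{proposition}

\begin{proof}
For every $\nn$, multiplicativity and Lemma \ref{lem:density} give
$\sigma(\nn)\ge\zeta_F(3/2)^{-1}\Nm(2\vv M)^{-3m}\ge3^{-l}(2^{l}D)^{-6s}$. By absolute convergence,
$\Sing=\lim_{k\to\infty}\sigma(k!\,\Ok)$.
\end{proof}

\section{The theta series}\label{sec:theta}

In this section we will approximate the theta series of $M$ near the points of $F$. For
$\gamma\in F$ and $\alpha\in\R^{l}$ put
\[
w=w_\gamma(\alpha):=1-iA(\alpha-\gamma)\in\CC^{l},\qquad
H_\gamma(\alpha):=\Nm\aaa_\gamma\cdot\Nm w,\qquad
E_\gamma(\alpha):=G(\gamma)\prod_jw_j^{-s},
\]
with the principal branch of the power. We have $H_\gamma\ge1$, and $|E_\gamma|\le CH_\gamma^{-s}$
by Lemma \ref{lem:gauss}. We think of $\alpha$ as near to $\gamma$ when $H_\gamma(\alpha)$ is small.

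\subsection{Geometry of numbers}

\begin{lemma}\label{lem:cusps}
For every $\alpha\in\R^{l}$ there is $\gamma_0\in F$ such that
\[
H_{\gamma_0}(\alpha)\le(2^{l}X)^{1/2},\qquad\text{and}\qquad
H_\gamma(\alpha)\ge X^{1/2}/Z\quad\text{for all }\gamma\in F\smallsetminus\{\gamma_0\}.
\]
\end{lemma}

\begin{proof}
The points $\bigl(b,A(b\alpha-c)\bigr)$ with $b\in\Ok$ and $c\in\dd^{-1}$ form a lattice of covolume
$X$ in $\R^{2l}$. The inequalities
\[
|b_j|\le A_j^{1/2},\qquad|A_j(b_j\alpha_j-c_j)|\le A_j^{1/2}\qquad(1\le j\le l)
\]
describe a closed symmetric box of volume $2^{2l}X$, so by Minkowski's theorem they have a solution
$(b,c)\ne(0,0)$. Here $b\ne0$, as otherwise $d_F^{-1}\le\Nm c\le X^{-1/2}$, whereas $X>d_F^{2}$. Put
$\gamma_0:=c/b$. Then $b\in\aaa_{\gamma_0}$, and so
\[
H_{\gamma_0}(\alpha)\le\Nm\bigl(b\,w_{\gamma_0}(\alpha)\bigr)=\Nm\bigl(b-iA(b\alpha-c)\bigr)
\le(2^{l}X)^{1/2}.
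\]

Let $\gamma\ne\gamma_0$. Then $\gamma-\gamma_0$ is a nonzero element of
$(\aaa_\gamma\aaa_{\gamma_0}\dd)^{-1}$, and $A(\gamma-\gamma_0)$ is the imaginary part of
$w_\gamma(\alpha)\overline{w_{\gamma_0}(\alpha)}$. Hence
\[
H_\gamma(\alpha)H_{\gamma_0}(\alpha)\ge\Nm(\aaa_\gamma\aaa_{\gamma_0})\,
\Nm\bigl(A(\gamma-\gamma_0)\bigr)\ge X/d_F .
\]
This gives the second inequality, as $2^{l/2}d_F\le Z$.
\end{proof}

\begin{lemma}\label{lem:packing}
Let $\Lambda$ be a lattice in an $n$-dimensional Euclidean space, and let $\lambda>0$. If
$\|\xi\|\ge\lambda$ for all nonzero $\xi\in\Lambda$, then
$\sum_{\xi\in\Lambda\smallsetminus\{0\}}\exp(-\pi\|\xi\|^{2})\le(4n/\lambda^{2})^{n/2}$.
\end{lemma}

\begin{proof}
Center an open cube of side $\lambda/\sqrt n$ at each nonzero $\xi\in\Lambda$. Its points $v$
satisfy $\|v-\xi\|<\lambda/2$, so the cubes are disjoint, and $\|v\|\le2\|\xi\|$. The sum is
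therefore at most $(\sqrt n/\lambda)^{n}\int\exp(-\pi\|v\|^{2}/4)\,dv=(2\sqrt n/\lambda)^{n}$.
\end{proof}

\subsection{Poisson summation}

Extend $B$ and $Q$ to $\R^{l}$-valued forms on $V:=M\otimes_\Z\R$. With the inner product $\Tr B$,
the space $V$ is the orthogonal sum of $l$ Euclidean spaces of dimension $m$, one for each
embedding of $F$, and $M$ is a lattice in $V$. We normalize the theta series of $M$ as
\[
\Theta(\alpha):=\covol(M)\,(2^{l}/X)^{s}\sum_{x\in M}\psi\bigl((\alpha+i/A)Q(x)\bigr)
\qquad(\alpha\in\R^{l}).
\]
The series converges absolutely and uniformly, and $\Theta$ is periodic modulo $\dd^{-1}$.

\begin{proposition}\label{prop:poisson}
If $H_\gamma(\alpha)\le(2^{l}X)^{1/2}$, then $|\Theta(\alpha)-E_\gamma(\alpha)|\le CZ^{3s}X^{-s/2}$.
\end{proposition}

\begin{proof}
Write $w:=w_\gamma(\alpha)$ and $H:=H_\gamma(\alpha)$. We have
$\psi\bigl((\alpha+i/A)Q(x)\bigr)=\psi(\gamma Q(x))\,g(x)$, where the Gaussian $g$ and its Fourier
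transform on $V$ are
\[
g(x)=\exp\bigl(-2\pi\Tr(wQ(x)/A)\bigr),\qquad
\widehat g(\xi)=(X/2^{l})^{s}\Bigl(\prod_jw_j^{-s}\Bigr)\exp\bigl(-\tfrac\pi2\Tr(AQ(\xi)/w)\bigr).
\]
The factor $\psi(\gamma Q(x))$ is constant on the cosets of $\aaa_\gamma M$ in $M$. Poisson summation
on each coset gives
\[
\Theta(\alpha)=\Bigl(\prod_jw_j^{-s}\Bigr)\sum_{\xi\in\Lambda_\gamma}G(\gamma,\xi)
\exp\bigl(-\tfrac\pi2\Tr(AQ(\xi)/w)\bigr).
\]
The term $\xi=0$ is $E_\gamma(\alpha)$. Since $1/w_j$ has real part $|w_j|^{-2}$,
Lemma \ref{lem:gauss} shows that
\[
|\Theta(\alpha)-E_\gamma(\alpha)|\le CH^{-s}\sum_{\xi\in\Lambda_\gamma\smallsetminus\{0\}}
\exp(-\pi\|\xi\|^{2}),\qquad\text{where}\quad
\|\xi\|^{2}:=\frac12\sum_j\frac{A_j\,Q(\xi)_j}{|w_j|^{2}}
\]
defines another Euclidean norm on $V$. By \eqref{eq:dual}, we have
$B(\dual M,\dual M)\subset(\vv M)^{-1}$. So for nonzero $\xi\in\Lambda_\gamma$, the value $Q(\xi)$ is a
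totally positive element of $(\aaa_\gamma\dd)^{-2}(\vv M)^{-1}$, and the AM--GM inequality yields
\[
\|\xi\|^{2}\ge\frac l2\Bigl(\frac{X\,\Nm Q(\xi)}{(\Nm w)^{2}}\Bigr)^{1/l}
\ge\frac l2\Bigl(\frac{X}{d_F^{2}DH^{2}}\Bigr)^{1/l}.
\]
By Lemma \ref{lem:packing} with $n=lm$, and by the hypothesis on $H$,
\[
|\Theta(\alpha)-E_\gamma(\alpha)|\le CH^{-s}\Bigl(\frac{(8m)^{l}d_F^{2}DH^{2}}{X}\Bigr)^{s}
\le C\bigl((12m)^{l}d_F^{2}D\bigr)^{s}X^{-s/2}.
\]
Finally $(12m)^{l}d_F^{2}D\le Z^{3}$, as $12\le m^{2}$.
\end{proof}

\section{The main theorem}\label{sec:main}

We will now compare the $A$-th Fourier coefficients of $\Theta$ and of
$E:=\sum_{\gamma\in F}E_\gamma$.

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
The torus $\TT:=\R^{l}/\dd^{-1}$ has volume $d_F^{-1/2}\le1$. For an integrable function $f$ on
$\TT$ put
\[
I(f):=X\int_\TT f(\alpha)\psi(-\alpha A)\,d\alpha .
\]
Termwise integration shows that $I(\Theta)$ is a positive multiple of $\#\{x\in M\mid Q(x)=A\}$. So
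it suffices to prove that $I(\Theta)\ne0$.

\emph{Convergence.} The values $H_\gamma(\alpha)$ and $E_\gamma(\alpha)$ do not change when the same
element of $\dd^{-1}$ is added to $\alpha$ and to $\gamma$. A sum over $F$ integrated over $\TT$
therefore unfolds to a sum over $F/\dd^{-1}$ integrated over $\R^{l}$. The substitution
$y=A(\alpha-\gamma)$ has Jacobian $X$, and with \eqref{eq:zeta} we obtain
\begin{equation}\label{eq:mean}
X\int_\TT\sum_{\gamma\in F}H_\gamma(\alpha)^{-9/4}\,d\alpha
=\sum_{\gamma\in F/\dd^{-1}}(\Nm\aaa_\gamma)^{-9/4}\Bigl(\int_\R\frac{dy}{(1+y^{2})^{9/8}}\Bigr)^{l}
\le(5\pi)^{l}\le Z^{2}.
\end{equation}
As $|E_\gamma|\le CH_\gamma^{-s}\le CH_\gamma^{-9/4}$, the series $E$ converges absolutely almost
everywhere and can be integrated termwise.

\emph{The main term.} The same unfolding and substitution give
\[
I(E)=J^{l}\,\Sing,\qquad\text{where}\quad
J:=\int_\R\frac{e^{-2\pi iy}\,dy}{(1-iy)^{s}}=\frac{(2\pi)^{s}e^{-2\pi}}{\Gamma(s)} .
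\]
The value of $J$ follows by Fourier inversion at $t=1$ from
$\int_0^\infty t^{s-1}e^{-2\pi t}e^{2\pi ity}\,dt=\Gamma(s)(2\pi)^{-s}(1-iy)^{-s}$. Since
$\Gamma(s)\le s^{s}=(m/2)^{s}$ and $(4\pi)^{s}\ge(4\pi)^{5/2}>550>e^{2\pi}$, we have $J\ge m^{-s}$. By
Proposition \ref{prop:singular}, and as $3\cdot2^{6}=192\le m^{5}$,
\begin{equation}\label{eq:mainterm}
I(E)\ge\bigl((192m)^{l}D^{6}\bigr)^{-s}\ge Z^{-6s}.
\end{equation}

\emph{The error term.} Given $\alpha$, choose $\gamma_0$ as in Lemma \ref{lem:cusps}.
Proposition \ref{prop:poisson} applies to $\gamma_0$, and every other $\gamma$ satisfies
$|E_\gamma(\alpha)|\le C(ZX^{-1/2})^{s-9/4}H_\gamma(\alpha)^{-9/4}$. Hence, for almost all $\alpha$,
\[
|\Theta(\alpha)-E(\alpha)|\le CZ^{3s}X^{-s/2}
+CZ^{s}X^{9/8-s/2}\sum_{\gamma\in F}H_\gamma(\alpha)^{-9/4}.
\]
We integrate over $\TT$ and use \eqref{eq:mean}. Recall that $2C\le Z^{s}$, and note that $s\ge5/2$
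gives $9/8-s/2\le-s/20$. Thus
\[
|I(\Theta)-I(E)|\le CZ^{3s}X^{1-s/2}+CZ^{s+2}X^{9/8-s/2}\le Z^{4s}X^{-s/20}<Z^{-6s},
\]
where the last inequality is the hypothesis $X>Z^{200}$. Together with \eqref{eq:mainterm}, this
shows that $I(\Theta)\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{cor:KMVY}}]
As $2lm\,d_F\ge10$, we have
\[
\log Z^{200}\le200\,(lm+d_F+D)\le600\,lm\,d_FD\le(2lm\,d_F)^{4}D .
\]
Since $\rho_m\ge1$ and $\log(4D)>1$, the bound of Corollary \ref{cor:KMVY} exceeds that of
Theorem \ref{thm:main}.
\end{proof}

\section{Criterion sets for real quadratic fields}\label{sec:crit}

In this section $l=2$. For $W\ge1$, let $\mathcal T(W)$ be the least number $c\ge0$ such that each
positive definite integral lattice $L$ of rank $5$ or $6$ with $\Nm(\vv L)\le W$ represents all the
elements of $\Ok^{+}$ of norm greater than $c$ that it represents locally. By
\cite[Corollary 10.3]{KMVY}, the elements of $\Ok^{+}$ of norm at most $\max\{\mathcal T(W),W\}$ form
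a universality criterion set
\begin{enumerate}
\item for integral lattices, if $d_F\ge1641$ and $W=8\cdot10^{7}\,d_F^{7/3}$, and
\item for lattices whose quadratic form takes values in $\Ok$, if $d_F\ge25\,761$ and
$W=3.4\cdot10^{15}\,d_F^{7/3}$.
\end{enumerate}

\begin{proof}[Proof of Corollary \textup{\ref{cor:crit}}]
Theorem \ref{thm:main} gives $\max\{\mathcal T(W),W\}\le(36\,d_FW)^{200}$. In case (1) we have
$36\cdot8\cdot10^{7}<1641^{3}$, and so $36\,d_FW\le d_F^{19/3}$. In case (2) we have
$36\cdot3.4\cdot10^{15}<25\,761^{4}$, and so $36\,d_FW\le d_F^{22/3}$. As $200\cdot19/3<1300$ and
$200\cdot22/3<1500$, the sets in Corollary \ref{cor:crit} contain the criterion sets above, and so
they are criterion sets themselves.
\end{proof}

\section*{Statement on the use of AI}
The argument and the text of this paper were produced by Claude (Anthropic).

\begin{thebibliography}{KMVY}

\bibitem[BD]{BD} T. D. Browning and R. Dietmann, \emph{On the representation of integers by quadratic
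forms}, Proc. Lond. Math. Soc. (3) \textbf{96} (2008), 389--416. arXiv:math/0603358.

\bibitem[Har]{Har} G. H. Hardy, \emph{On the representation of a number as the sum of any number of
squares, and in particular of five}, Trans. Amer. Math. Soc. \textbf{21} (1920), 255--284.

\bibitem[HI]{HI} J. S. Hsia and M. I. Icaza, \emph{Effective version of Tartakowsky's theorem}, Acta
Arith. \textbf{89} (1999), 235--253.

\bibitem[HKK]{HKK} J. S. Hsia, Y. Kitaoka, and M. Kneser, \emph{Representations of positive definite
quadratic forms}, J. Reine Angew. Math. \textbf{301} (1978), 132--141.

\bibitem[KMVY]{KMVY} V. Kala, S. H. Man, R. Visser, and P. Yatsyna, \emph{Explicit Tartakowsky theorem
and universality criterion sets over totally real number fields}, preprint (2026), arXiv:2611.21117.

\bibitem[Kl]{Kl} H. D. Kloosterman, \emph{Thetareihen in total-reellen algebraischen Zahlk\"orpern},
Math. Ann. \textbf{103} (1930), 279--299.

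\bibitem[Ni]{Ni} N. Niedermowwe, \emph{A version of the circle method for the representation of
integers by quadratic forms}, preprint (2009), arXiv:0905.1229.

\bibitem[OM]{OM} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, Berlin, 1963.

\bibitem[Si1]{Si1} C. L. Siegel, \emph{Additive Theorie der Zahlk\"orper. II}, Math. Ann. \textbf{88}
(1923), 184--210.

\bibitem[Si2]{Si2} C. L. Siegel, \emph{Lectures on advanced analytic number theory}, Tata Institute of
Fundamental Research, Bombay, 1961.

\bibitem[T]{T} W. Tartakowsky, \emph{Die Gesamtheit der Zahlen, die durch eine positive quadratische
Form $F(x_1,\dots,x_s)$ $(s\ge4)$ darstellbar sind}, Izv. Akad. Nauk SSSR (1929), 111--122, 165--196.

\bibitem[W]{W} G. L. Watson, \emph{Quadratic Diophantine equations}, Philos. Trans. Roy. Soc. London
Ser. A \textbf{253} (1960), 227--254.

\end{thebibliography}

\end{document}
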